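# Borromean Criticality with Vortex Fusion: Any Number of Components and Any Weak Asymmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical behavior of two-dimensional Borromean supercounterfluids for every number of components $N\ge3$ and every pattern of weak intercomponent asymmetry $\chi$. At $N=3$, two elementary vortices can merge into an antivortex of the third component. This process enters the renormalization group at leading order and is missing from the existing theory. It replaces the recently predicted golden-ratio exponent by $\sqrt{5/2}$, and changes the shift of the transition point from $|\chi|^{1.236}$ to $|\chi|^{1.581}$. At $N\ge4$, the asymmetry exponent is $\frac12[1+\sqrt{(9N-17)/(N-1)}\,]$. For the full nonlinear leading-order flow, we classify all critical trajectories and prove that the phase boundary is the graph of a convex homogeneous function with $2^N-1$ strata.

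*Introduction*—In a supercounterfluid, the components flow against each other without dissipation while their net superflow is blocked [1,2]. With $N\ge3$ components the state is called a Borromean supercounterfluid (BSCF) [3,4]. It has $N-1$ Goldstone modes and $N$ elementary vortices. In two dimensions it is destroyed by a transition of the Berezinskii–Kosterlitz–Thouless (BKT) type, whose component-symmetric version was studied in Ref. [5].

Golic, Timoshuk, Samoilenka, Babaev, and Svistunov [6] recently treated $N=3$ with one component slightly different from the other two. They found that the asymmetry scales with the golden ratio $\varphi$, and they located the phase boundaries by numerical integration. Their renormalization-group (RG) equations account only for screening by vortex–antivortex pairs. The same is true of the equations of Ref. [7] for a two-component system with strong drag.

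In this Letter, we show that a second process, vortex fusion, contributes at the same order when $N=3$ and changes the exponents. We then treat all $N$ with no restriction on the pattern of asymmetry. The results are collected below. At the symmetric critical point, the stiffness at system size $L$ obeys $\pi\Lambda_s-2\simeq W_*/\ln L$. The thermal and asymmetry exponents are $\mu_C$ and $\mu_D$, and the transition point shifts by an amount $\propto|\chi|^p$.

| | $W_*$ | $\mu_C$ | $\mu_D$ | $p=\mu_C/\mu_D$ |
|---|---|---|---|---|
| $N=3$, Ref. [6] | $1$ | $2$ | $\varphi\approx1.618$ | $1.236$ |
| $N=3$, this work | $3/2$ | $5/2$ | $\sqrt{5/2}\approx1.581$ | $\sqrt{5/2}\approx1.581$ |
| $N\ge4$, this work | $1$ | $2$ | $\frac12\left[1+\sqrt{\frac{9N-17}{N-1}}\right]$ | $2/\mu_D$ |

Fusion itself is well known from the theory of melting. The symmetric $N=3$ flow turns out to be that of the triangular vector Coulomb gas, so the value $1/\mu_C=2/5$ is due to Nelson and Young [8,9]; for other root lattices see Refs. [10,11]. Related anisotropic problems were studied for melting [12] and for SU(3) spin chains [13]. Extracting exponents by linearizing about a straight RG trajectory is the method of Itoi and Mukaida [14]. Our contributions are the identification of the Borromean universality classes, the asymmetry exponents, and the global results (A)–(C) below.

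We derive the RG equations by the usual dilute-gas argument of BKT theory. Results (A)–(C) are theorems about those equations and are proved in the End Matter.

*Effective action*—In terms of the relative phases $\phi_\alpha=\theta_\alpha-\theta_N$, the long-wave action density is $\frac12\nabla\vec\phi^{\,T}\hat\Lambda\nabla\vec\phi$ [5]. The elementary vortices have charges $\vec M_a$ equal to the unit vectors for $a<N$, and $\vec M_N=-(1,\dots,1)$. These charges add up to zero. With exact intercomponent symmetry,

$$\vec M_a^T\hat\Lambda\vec M_a=\Lambda_s,\qquad \vec M_a^T\hat\Lambda\vec M_b=-\frac{\Lambda_s}{N-1}\quad(a\ne b).\tag{1}$$

The charges $\pm\vec M_a$ become marginal at $\Lambda_s=2/\pi$, where all other vortices are still irrelevant.

With a short-distance cutoff $l$, a neutral vortex configuration has the weight

$$\prod_i\frac{z_i\,d^2r_i}{l^2}\;\prod_{i<j}\left(\frac{r_{ij}}{l}\right)^{2\pi\vec M_i^T\hat\Lambda\vec M_j}.\tag{2}$$

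The fugacities $z_i$ are statistical weights, and we take them positive throughout.

*RG equations*—Let $\lambda=\ln(l/l_0)$, and define

$$w_a=\pi\vec M_a^T\hat\Lambda\vec M_a-2,\qquad y_a=4\pi z_a .$$

Raising the cutoff from $l$ to $le^{d\lambda}$ has three effects. Rescaling gives $z_a'=-w_az_a$. Neutral pairs in the eliminated shell screen the interaction [15],

$$\hat\Lambda'=-4\pi^3\sum_b z_b^2\,(\hat\Lambda\vec M_b)(\hat\Lambda\vec M_b)^T .$$

Finally, a charged pair in the shell must be replaced by one vortex carrying the total charge. The shell has area $2\pi l^2d\lambda$, and the interaction factor of the pair in (2) equals one there. The fugacity of the resulting vortex therefore gains $2\pi z_bz_c\,d\lambda$.

By (1), the charge $\vec M_b\pm\vec M_c$ has the energy coefficient $2\Lambda_s[1\mp1/(N-1)]$. This equals $\Lambda_s$ only for the upper sign and $N=3$, where $-\vec M_2-\vec M_3=\vec M_1$. In all other cases the product is irrelevant, has fugacity $O(y^2)$, and feeds back only at third order. Keeping all second-order terms, we obtain

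$$w_a'=-\sum_bK_{ab}\,y_b^2,\qquad y_a'=-w_ay_a+\frac f2\,y_by_c .\tag{3}$$

Here $K_{aa}=1$ and $K_{ab}=\kappa\equiv(N-1)^{-2}$ for $a\ne b$. For $N=3$, we have $f=1$, and $b,c$ in the last term are the two species other than $a$. For $N\ge4$, we have $f=0$.

Cubic terms are smaller by a factor $1/\lambda$ on critical trajectories and do not change the exponents [14]. The changes of $K$ caused by the asymmetry are also of higher order.

For comparison with Ref. [6], set $N=3$, $w_{1,2}=w_s$, $w_3=w_d$, $y_{1,2}^2=4g_s$, and $y_3^2=4g_d$:

$$\begin{aligned}w_s'&=-5g_s-g_d, & g_s'&=-2w_sg_s+2g_s\sqrt{g_d},\\ w_d'&=-4g_d-2g_s,\quad & g_d'&=-2w_dg_d+2g_s\sqrt{g_d}.\end{aligned}\tag{4}$$

The equations of Ref. [6] are (4) without the terms $2g_s\sqrt{g_d}$. On the critical solution used there, $w=1/\lambda$ and $g=1/(6\lambda^2)$, the omitted term is $1/\sqrt6\approx0.41$ times the retained one in magnitude. This ratio does not decrease with scale.

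The coefficient $1/2$ in (3) is independent of the cutoff scheme. At criticality the fusing pair has the weight $r^{-2}$, so the coefficient multiplies a logarithmic divergence. Symmetry provides a separate check. The triangular Coulomb gas contains the SU(3)-invariant current–current perturbation [10], which corresponds to $w_a=-y_a$ with all $y_a$ equal. The flow must preserve this line. On it $w'=-\frac32y^2$, and $y'=y^2+\frac12y^2$ has the required value only with this coefficient.

*Constant of RG flow*—Equations (3) imply

$$\mathcal S\equiv w^TK^{-1}w-\sum_ay_a^2,\qquad \mathcal S'=-3f\,y_1y_2y_3 .\tag{5}$$

Thus $\mathcal S$ is conserved for $N\ge4$. In the sector (4), it is $2/9$ of the constant introduced in Ref. [6], and fusion makes it strictly decreasing. For a fully symmetric $N=3$ system, direct differentiation shows that $(w-\frac32y)^2(w+y)^3$ is conserved instead.

*Critical trajectories*—Write $k_m=1+(m-1)\kappa$.

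**(A)** *Every solution of (3) with positive fugacities is of one of three types.*

1. *Normal: the solution diverges at a finite $\lambda$, where all $w_a\to-\infty$.*
2. *BSCF: $y\to0$, and all limits $w_a(\infty)$ are positive.*
3. *Critical: $y\to0$, all $w_a(\infty)\ge0$, and the set $S=\{a:w_a(\infty)=0\}$ has $m\ge1$ elements.*

*In the critical case, for each $a\in S$,*

$$(\lambda w_a,\lambda y_a)\to(W_*,Y_*)=\begin{cases}(3/2,\;1),& m=N=3,\\ (1,\;k_m^{-1/2}),&\text{otherwise.}\end{cases}\tag{6}$$

*The initial conditions that are not normal form a closed convex set in the variables $(w_a,\ln y_a)$.*

In the normal case all species become relevant together. Hence a weak asymmetry of any pattern leaves a single transition, as found for two coupled superfluids in Ref. [16] and for the special pattern of Ref. [6].

*UV asymptotics*—By the invariants above, a symmetric critical solution is exactly $(w_a,y_a)=(W_*,Y_*)/\lambda$, with $m=N$ and a suitable $l_0$. Introduce $\tau=\ln\lambda$, $W_a=\lambda w_a$, and $Y_a=\lambda y_a=e^{U_a}$. With a dot denoting $d/d\tau$,

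$$\dot W_a=W_a-\sum_bK_{ab}e^{2U_b},\qquad \dot U_a=1-W_a+\frac f2\,e^{U_b+U_c-U_a}.\tag{7}$$

The critical solution is now a fixed point. Perturbations split into a symmetric part and a part that sums to zero over the species. In each sector,

$$\delta\dot W=\delta W-2kY_*^2\,\delta U,\qquad \delta\dot U=-\delta W+j\,\delta U .$$

The symmetric sector has $(k,j)=(k_N,f/2)$, and the zero-sum sector has $(k,j)=(1-\kappa,-f)$. Modes proportional to $\lambda^\mu$ therefore satisfy

$$(\mu-1)(\mu-j)=2kY_*^2,\qquad \delta U=-\frac{\mu-1}{2kY_*^2}\,\delta W .\tag{8}$$

At $N=3$, the two sectors give $(\mu-1)(\mu-\frac12)=3$ and $\mu^2-1=\frac32$. The positive roots are

$$\mu_C=\frac52,\qquad \mu_D=\sqrt{\frac52}\qquad(N=3).\tag{9}$$

At $N\ge4$, they give $\mu(\mu-1)=2$ and $\mu(\mu-1)=2(N-2)/(N-1)$, so that

$$\mu_C=2,\qquad \mu_D=\frac12\left[1+\sqrt{\frac{9N-17}{N-1}}\,\right]\qquad(N\ge4).\tag{10}$$

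The other roots are negative. In all cases $1<\mu_D<\mu_C<2\mu_D$, so $1<p<2$. The golden ratio is what (10) would give at $N=3$, the one value of $N$ to which this formula does not apply.

The relevant modes generate an $N$-parameter family of scaling solutions of the nonlinear flow. They are specified by their behavior at $\lambda\to0$:

$$\lambda w_a=W_*+C\lambda^{\mu_C}+D_a\lambda^{\mu_D}+O(\lambda^{2\mu_D}),\qquad\sum_aD_a=0 .\tag{11}$$

*Scaling*—If $(w,y)(\lambda)$ solves (3), so does $\zeta\,(w,y)(\zeta\lambda)$. This maps $(C,D)$ to $(\zeta^{\mu_C}C,\zeta^{\mu_D}D)$. Scale covariance alone does not show that a phase boundary exists, that its amplitude is nonzero, or which vortices are critical on it. The next result settles these questions.

**(B)** *There is a finite, convex, permutation-symmetric function $\Psi(D)$, with $\Psi(sD)=s^p\Psi(D)$ for $s\ge0$, such that the solution (11) is normal for $C<\Psi(D)$, critical for $C=\Psi(D)$, and BSCF for $C>\Psi(D)$. For $D\ne0$ and $d=-\min_aD_a$,*

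$$\Psi(D)\ge\left(\frac dp\right)^{p}\left(\frac{p-1}{W_*}\right)^{p-1}>0,\qquad \Psi(-D)\le(N-1)^p\,\Psi(D).\tag{12}$$

*On the boundary, $S$ consists exactly of the species with the smallest $D_a$.*

All $2^N-1$ nonempty sets of species thus occur, each on its own stratum of the boundary. A stratum with $2\le m<N$ critical species is itself multicritical. The other species drop out at large $\lambda$, and (8) applies with $j=0$ and $Y_*^2=1/k_m$. The thermal exponent there is $2$, and the exponent for asymmetry within $S$ is

$$\mu_D^{(m)}=\frac12\left[1+\sqrt{1+\frac{8N(N-2)}{N(N-2)+m}}\,\right].\tag{13}$$

For example, the boundary $w_s(\infty)=0$ of Ref. [6] lies on a stratum with $m=2$ and $\mu_D^{(2)}=\frac12(1+\sqrt{29/5})\approx1.704$.

A microscopic model does not start exactly on a scaling solution. Let its couplings at a fixed scale depend smoothly on a thermal parameter $t$ and an asymmetry $\chi$. Assume they are symmetric at $\chi=0$ and critical at $t=\chi=0$. Projecting their deviation from the critical point onto the relevant modes gives

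$$C=C_0t+O(t^2+\chi^2),\qquad D=\chi D_0+O(t^2+\chi^2).\tag{14}$$

For a zero-sum perturbation, symmetry forbids a term linear in $\chi$ in $C$. Otherwise we absorb that term into $t$. Generically $D_0\ne0$ and $C_0\ne0$, and we orient $t$ so that $C_0>0$.

**(C)** *As $\chi\to0$, the transition of such a family occurs at*

$$t_c(\chi)=\frac{\Psi(D_0\operatorname{sgn}\chi)}{C_0}\,|\chi|^p\,[1+o(1)].\tag{15}$$

By (12), the amplitude is strictly positive, so the asymmetry always shrinks the ordered phase.

Scale covariance also fixes the other singularities. The logarithm of the correlation length is the value of $\lambda$ at which the flow diverges. It scales as $|C|^{-1/\mu_C}$ at $D=0$, $C<0$, and as $|D|^{-1/\mu_D}$ at $C=0$. Along the boundary, at a fixed direction of $D$, the noncritical $w_a(\infty)$ scale as $C^{1/\mu_C}$. At $N=3$ this is $C^{2/5}$, in place of the $C^{1/2}$ of Ref. [6].

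For $N\ge4$, inserting (8) and (11) into (5) and letting $\lambda\to0$ gives $\mathcal S=3(N-1)C$. The thermodynamic stiffnesses therefore obey

$$\sum_aw_a^2(\infty)-\frac{\left[\sum_aw_a(\infty)\right]^2}{N(N-1)}=\frac{3N(N-2)}{N-1}\,C .\tag{16}$$

Together with (B), this determines the stiffness jumps exactly whenever the $D_a$ take only two values.

*Relation to numeric simulations*—We have performed no simulations and have not refitted the Monte Carlo data of Ref. [6], which were reported to agree with the equations without fusion. Those data cover $40\le L\le300$, an interval of about $2$ in $\lambda$. The critical point, $l_0$, $C_0$, and $D_0$ were all fitted within the same equations, and the two values of $\mu_D$ differ by only about $2\%$. These circumstances may explain the agreement.

Three other quantities separate the theories more clearly:

- At the symmetric critical point, the asymptotic slope of $1/w$ against $\ln L$ is $2/3$ rather than $1$.
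- At the same point, $\partial w/\partial t$ grows as $\lambda^{3/2}$ rather than $\lambda$.
- The phase boundary is $|\chi|\propto t^{\sqrt{2/5}}\approx t^{0.632}$ rather than $t^{\varphi/2}\approx t^{0.809}$.

*Conclusions*—The symmetric Borromean transition belongs to the Nelson–Young class at $N=3$ and to the ordinary BKT class at $N\ge4$. The three-component case is therefore distinguishable in the flow of the stiffness even without asymmetry. A weak asymmetry scales with the exponents (9) and (10) and produces the phase diagram described by (B) and (C). The $N=3$ results also apply to two-component superfluids whose drag makes a composite vortex degenerate with the elementary ones [6,7]. We have bounded the amplitude function $\Psi$ but have not obtained it in closed form.

## End Matter

*Details of RG flow*—We prove (A) in steps (i)–(iii), (B) in steps (iv)–(vi), and (C) in step (vii). Let $r^2=\sum_ay_a^2$ and $\omega=\min_aw_a$. Since $y_1y_2y_3\le r^3/(3\sqrt3)$, Eqs. (3) give

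$$-r^2\le w_a'\le-\kappa r^2,\qquad r'\le-\omega r+\tfrac12r^2 .\tag{17}$$

The fugacities stay positive because $y_a'\ge-w_ay_a$.

*(i) The three types.* If $\int r^2d\lambda$ is finite over a finite interval, then (17) bounds $w$ there, and then bounds $\ln r$ from above. A divergence at finite $\lambda$ therefore requires $\int r^2d\lambda=\infty$, which sends every $w_a$ to $-\infty$.

A solution is normal if and only if $y_a>w_a$ for some $a$ and some $\lambda$. To see this, put $q=y_a-w_a$. Then $q'\ge y_aq$ and $y_a'\ge y_a(q-y_a)$. Once positive, $q$ increases and $y_a$ stays bounded away from zero, so $v=-w_a$ becomes positive. The inequalities $v'\ge y_a^2$ and $y_a'\ge vy_a$ then make $\min(v,y_a)$ diverge at a finite $\lambda$.

Otherwise $0<y_a\le w_a$ throughout. Since $w$ decreases, the solution is bounded and $w\to w(\infty)\ge0$. Also $r^2$ is integrable with bounded derivative, so $r\to0$.

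A solution is BSCF if and only if $\omega>2r$ at some $\lambda$. Necessity is clear. For sufficiency, (17) gives $(\omega-2r)'\ge2r(\omega-r)$ almost everywhere, so $\omega-2r$ keeps increasing once it is positive.

Both criteria are strict inequalities at a finite $\lambda$. Hence the normal and BSCF types are each stable under small changes of the initial data.

*(ii) Critical asymptotics.* On a critical solution, let $I(\lambda)=\int_\lambda^\infty r^2$. By (17) and step (i), $\kappa I\le\omega\le2r$. Thus $I'=-r^2\le-\kappa^2I^2/4$, and $I=O(1/\lambda)$. For $a\in S$ we have $y_a\le w_a\le I$, so $W_a$ and $Y_a$ are bounded.

Consider the species outside $S$. If $f=0$, their fugacities decay exponentially in $\lambda$. If $f=1$ and $S=\{1\}$, the same follows from

$$(y_2+y_3)'\le-[\min(w_2,w_3)-y_1/2]\,(y_2+y_3).$$

If $f=1$ and $S=\{1,2\}$, then $y_3'\le-w_3(\infty)y_3+O(\lambda^{-2})$, so $y_3=O(\lambda^{-2})$. In every case $Y_a=O(e^{-\tau})$ for $a\notin S$.

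Up to errors $O(e^{-\tau})$, the variables in $S$ therefore obey the gradient system $\dot Y=\partial_YG$, $\dot W=2K_S\,\partial_WG$, with

$$G=\tfrac14W^TK_S^{-1}W+\tfrac12\sum_{a\in S}(1-W_a)Y_a^2+\tfrac12f_S\,Y_1Y_2Y_3 .$$

Here $K_S$ is the restriction of $K$ to $S$, which is positive definite. We set $f_S=1$ if $m=N=3$, and $f_S=0$ otherwise.

Along the bounded trajectory, $\dot G\ge\text{const}\,|\nabla G|^2-O(e^{-\tau})$ with a positive constant. Hence $|\nabla G|^2$ is integrable and, being uniformly continuous, tends to zero. The limit set is thus a connected set of fixed points.

We list the fixed points by the set $T\subseteq S$ on which $Y_a>0$. Without fusion, $W_a=1$ and $Y_a^2=1/k_{|T|}$ on $T$, while $W_a=|T|\kappa/k_{|T|}<1$ on $S\setminus T$. With fusion, the cases $|T|\le1$ are unchanged, and $|T|=2$ is impossible because the third fugacity is generated. For $|T|=3$,

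$$1+\frac{Y_1Y_2Y_3}{2Y_a^2}=W_a=\frac34Y_a^2+\frac14\sum_bY_b^2 .$$

At given values of the product and the sum, the left side decreases with $Y_a$ and the right side increases. So all $Y_a$ are equal, and $3Y^2-Y-2=0$ gives $Y=1$, $W=3/2$.

There are finitely many fixed points, so the trajectory converges to one of them. If that point had some $a\in S\setminus T$, the exact inequality $\dot U_a\ge1-W_a$ would make $Y_a$ grow, contradicting $Y_a\to0$. Therefore $T=S$, which is (6).

*(iii) Order and convexity.* Write (7) as $\dot x=F(x)$ with $x=(-W,U)$. By inspection, each $F_i$ is convex and is nondecreasing in every $x_j$ with $j\ne i$. The Müller–Kamke comparison theorem [17] then applies. It states that if $\dot x\le F(x)$, $\dot z\ge F(z)$, and $x\le z$ initially, all componentwise, then $x\le z$ for as long as both exist. There are three consequences.

(a) The flow preserves the componentwise order.

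(b) A convex combination $z$ of two solutions satisfies $\dot z\ge F(z)$. It lies above the solution with the same initial value.

(c) Let $x_*$ be the symmetric fixed point and $\mathcal L=F'(x_*)$. Convexity gives $F(x_*+Z)\ge\mathcal LZ$. A solution of the linearized flow therefore lies below the true solution with the same initial value.

By step (i), a solution that is bounded above on every finite interval is not normal. So (b) makes the set of non-normal data convex, and step (i) makes it closed. This completes (A).

*(iv) Scaling solutions.* Put $Z=x-x_*$, so that $\dot Z=\mathcal LZ+Q(Z)$ with $Q$ smooth and of second order. By (8), $|e^{\mathcal Ls}|\le\text{const}\cdot e^{\mu_Cs}$ for $s\ge0$. Choose $\beta$ with $\mu_C/2<\beta<\mu_D$, and use the norm $\|Z\|=\sup_{\tau\le\tau_1}e^{-\beta\tau}|Z(\tau)|$. Consider

$$Z(\tau)=Z_{\rm lin}(\tau)+\int_{-\infty}^{\tau}e^{\mathcal L(\tau-s)}Q(Z(s))\,ds .\tag{18}$$

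On the ball $\|Z\|\le R$, the integral converges because $2\beta>\mu_C$. It is $O(R^2e^{2\beta\tau})$, and its Lipschitz constant is $O(Re^{\beta\tau_1})$. For $\|Z_{\rm lin}\|\le R/2$ and $\tau_1$ sufficiently negative, the right side of (18) is therefore a contraction of the ball. Its fixed point depends continuously on $Z_{\rm lin}$.

Take for $Z_{\rm lin}$ the sum of the relevant modes with amplitudes $C$ and $D$, and continue the solution beyond $\tau_1$ by the flow. This defines the scaling solution. It has $Z=O(e^{\mu_D\tau})$, and reinserting this into (18) gives the remainder in (11). Uniqueness gives covariance under rescaling and under permutations.

Now set $Z_{\rm lin}$ to zero for $\tau<\tau_0$. Then (18) yields the ordinary solution with initial value $Z_{\rm lin}(\tau_0)$ at $\tau_0$. The truncation changes $Z_{\rm lin}$ by $O(e^{(\mu_D-\beta)\tau_0})$ in norm, which vanishes as $\tau_0\to-\infty$. The scaling solutions are thus limits of solutions whose initial data are affine in $(C,D)$, and they inherit (a)–(c).

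By (8), all components of the $C$ mode are negative in the variables $x$. We conclude that $x(\tau;C,D)$ is nonincreasing in $C$, is convex in $(C,D)$, and satisfies

$$W_a\le W_*+C\lambda^{\mu_C}+D_a\lambda^{\mu_D}.\tag{19}$$

*(v) Phase boundary.* Let $\Omega$ be the set of $(C,D)$ whose scaling solution is not normal. By steps (i) and (iv), $\Omega$ is closed and convex. It is preserved by rescaling, by permutations, and by increasing $C$.

Suppose $(\tilde C,D)\in\Omega$ and $C>\tilde C$, and mark the solution at $\tilde C$ with a tilde. By (11), $w_a-\tilde w_a>0$ at small $\lambda$. Moreover,

$$(w_a-\tilde w_a)'=\sum_bK_{ab}(\tilde y_b^2-y_b^2)\ge0 .$$

Hence $w_a(\infty)>\tilde w_a(\infty)\ge0$, and the solution at $(C,D)$ is BSCF.

Since $(0,0)\in\Omega$, the point $(1,0)$ is BSCF, and so is a neighborhood of it. By rescaling, $\Psi(D)=\inf\{C:(C,D)\in\Omega\}$ is less than $+\infty$ for every $D$.

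On $\Omega$, all $W_a$ are positive. With $s=\lambda^{\mu_D}$, Eq. (19) then requires $C\ge(sd-W_*)/s^p$ for every $s>0$. For $D=0$, this gives $\Psi(0)=0$. For $D\ne0$, the right side is largest at $s=pW_*/[(p-1)d]$, which gives the first bound in (12).

Convexity, symmetry, and homogeneity of $\Psi$ follow from the corresponding properties of $\Omega$. The second bound in (12) follows because $-D/(N-1)$ is the average of the $N-1$ nontrivial cyclic shifts of $D$. Finally, the point $C=\Psi(D)$ lies in $\Omega$. It cannot be BSCF, since that type is stable under lowering $C$ slightly. It is therefore critical.

*(vi) Critical species.* If $D_a=D_b$, symmetry gives $w_a\equiv w_b$. If $D_a<D_b$, put $\Delta=w_b-w_a$ and $\eta=\ln(y_a/y_b)$. Both are positive at small $\lambda$ by (8) and (18), and they obey

$$\Delta'=(1-\kappa)(y_a^2-y_b^2),\qquad \eta'=\Delta-f\,y_c\sinh\eta .$$

As long as $\eta>0$, $\Delta$ increases. At a first zero of $\eta$ we would have $\eta'=\Delta>0$, which is impossible. Hence $w_b(\infty)>w_a(\infty)$. The limits $w_a(\infty)$ are thus ordered exactly as the $D_a$, and on the boundary the smallest of them is zero. This completes (B).

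*(vii) General initial data.* For the family (14), put $\zeta=|t|^{1/\mu_C}+|\chi|^{1/\mu_D}$ and use $\zeta\lambda$ as the flow variable. The starting time becomes $\ln\zeta+\text{const}$, which tends to $-\infty$. Since $t^2+\chi^2=O(\zeta^{2\mu_D})$ and $2\mu_D>\mu_C$, the relevant amplitudes become

$$\left(C_0t/\zeta^{\mu_C},\;\chi D_0/\zeta^{\mu_D}\right)+o(1).$$

They stay in a compact set that excludes the origin. The decaying modes have initial size $O(\zeta^{\mu_D})$, so they contribute $O(\zeta^{\mu_D-\beta})\to0$ to $\|Z_{\rm lin}\|$.

By (18), whenever the amplitudes converge, the rescaled flow converges to the corresponding scaling solution. By step (i), it eventually has the same type as that solution if the latter is normal or BSCF. For small $\chi$ both types therefore occur, with critical points between them. Along any sequence of critical points tending to $t=\chi=0$, every limit of the amplitudes satisfies $C=\Psi(D)$, and hence $D\ne0$. Thus $C_0t_c/\Psi(\chi D_0)\to1$, which is (C).

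*Generalization*—For a general stiffness matrix, fusion enters at leading order whenever the sum of two shortest vortex charges is again a shortest charge. This happens in the second example of Ref. [6], which has $N_G$ Goldstone modes, $\Lambda_{\alpha\alpha}=2\Lambda_s$, and $\Lambda_{\alpha\ne\beta}=\Lambda_s$.

Its elementary vortices are labeled by the pairs $\{i,j\}$ drawn from $h=N_G+1$ indices. Let $A$ be the matrix with entry $1$ for pairs that share exactly one index, and $0$ otherwise. The derivation of (3) now gives

$$K=1+\tfrac14A,\qquad y_{ij}'=-w_{ij}y_{ij}+\tfrac12\sum_{k\ne i,j}y_{ik}y_{kj}.$$

The symmetric fixed point is $W_*=h/2$, $Y_*=1$. For an eigenvalue $\sigma$ of $A$, the analog of (8) is

$$(\mu-1)\left(\mu+\frac{h-2-\sigma}{2}\right)=2+\frac\sigma2 .$$

The matrix $A$ has the eigenvalue $2(h-2)$ on constant vectors. It has the eigenvalue $h-4$ on vectors of the form $u_i+u_j$ with $\sum_iu_i=0$, and the eigenvalue $-2$ on the remaining $h(h-3)/2$ dimensions. The corresponding relevant exponents are

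$$\frac{h+2}{2},\qquad\sqrt{\frac{h+2}{2}},\qquad\frac{2-h+\sqrt{(h+2)^2+16}}{4}.\tag{20}$$

The first is the known thermal exponent [11]. The other two govern the asymmetry. Throughout this family, the leading asymmetry exponent is the square root of the thermal one, and (9) is the case $h=3$.
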